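\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\dto}{\dashrightarrow}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{Prbm}{\bf Problem}

\title[Stable factorization of terminal birational maps]{Stable factorization of flips and divisorial contractions in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

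\begin{abstract}
We prove that a birational map between $\bQ$-factorial terminal projective varieties of any dimension, multiplied by the identity of a projective space, is a composition of flops and of divisorial contractions and extractions with minimal discrepancy. In dimension at least four the projective factor cannot be omitted.
\end{abstract}

\maketitle

\section{introduction}

Call a projective variety with $\bQ$-factorial terminal singularities a \emph{Mori variety}. By \cite{BCHM}, a birational map between Mori varieties is a composition of flips, divisorial contractions and their inverses. One would like to break these steps into simpler ones without leaving the class of Mori varieties.

For threefolds this has been achieved. Chen and Hacon factored flips and divisorial contractions to curves \cite{CH}. J.~A.~Chen then factored divisorial contractions to points of higher index \cite{C14}. He conjectured that three kinds of maps always suffice: flops, blowups of lci curves, and divisorial contractions or extractions with minimal discrepancy. He proved this in \cite{C15}, and H.-K.~Chen went on to factor the flops \cite{HKC}. Here a divisorial contraction $f:Y\to X$ with $K_Y=f^*K_X+aE$ has \emph{minimal discrepancy} if $a=1/r$, where $r$ is the index of $X$ at the generic point of $f(E)$.

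These results depend on the classification of threefold singularities and extremal contractions, chiefly through two facts.
\begin{enumerate}
\item The non-Gorenstein points of a terminal threefold can be removed by extractions with minimal discrepancy \cite{Ha}.
\item Near an irreducible flipping curve, a general member of $|-K_X|$ has Du Val singularities \cite{Mo88,KM92}.
\end{enumerate}
No such classification is available in higher dimension. The weak factorization theorem \cite{AKMW} applies to smooth varieties, but it does not tell us how to reach a smooth model from a singular one. Our first result is that Chen's factorization holds in every dimension after multiplying by a projective space.

\begin{thm}\label{main}
Let $\varphi:X\dto X'$ be a birational map of Mori varieties. For every sufficiently large $k$, the map $\varphi\times{\rm id}_{\bP^k}$ is a composition
$$X\times\bP^k=V_0\dto V_1\dto\cdots\dto V_m=X'\times\bP^k$$
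of maps between Mori varieties, each of which is one of the following:
\begin{enumerate}
\item a divisorial contraction with minimal discrepancy;
\item the inverse of such a contraction;
\item a flop.
\end{enumerate}
In fact, every contraction that occurs has discrepancy $1$, and its target is Gorenstein at the generic point of the center.
\end{thm}

We call a divisorial contraction \emph{narrow} if its fibers have dimension at most one. Such a contraction is generically the blowup of a smooth subvariety of codimension two, and it has discrepancy $1$. Narrow contractions take the place of the blowups of curves in dimension three. Theorem \ref{main} follows from a sharper statement about single steps.

\begin{thm}\label{steps}
Let $\varphi$ be a flip or a divisorial contraction of Mori varieties, and let $k$ be sufficiently large.
\begin{enumerate}
\item If $\varphi$ is a flip, then $\varphi\times{\rm id}_{\bP^k}$ is a composition of flops, narrow contractions and inverses of narrow contractions.
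\item If $\varphi$ is a divisorial contraction, the same holds with one additional step. That step is a divisorial contraction of discrepancy $1$ whose target is Gorenstein along the center.
\end{enumerate}
\end{thm}

\begin{cor}
For every Mori variety $X$ there is a $k$ such that $X\times\bP^k$ can be transformed into a smooth projective variety by flops and by divisorial contractions and extractions with minimal discrepancy.
\end{cor}

The factor $\bP^k$ is necessary. Without it, fact (1) and the theorems of \cite{C14,C15} fail in every dimension above three.

\begin{thm}\label{example}
For every $n\ge4$ there is a Mori variety of dimension $n$ which cannot be made Gorenstein by any sequence of flips, inverse flips, flops, divisorial contractions, and divisorial extractions with minimal discrepancy.
\end{thm}

If the aim is only to eliminate flips, then $k$ can be controlled. A contraction $X\to Z$ has \emph{local klt $N$-complements} if, over some neighborhood of each closed point of $Z$, there is a $\bQ$-divisor $B\ge0$ such that $(X,B)$ is klt and $N(K_X+B)\sim0$. Theorem 1.1 of the recent preprint \cite{OA} includes the following assertion.
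\begin{quote}
$(*)$ For every $n$ there is an $N$ such that every contraction $X\to Z$, with $X$ a terminal $n$-fold and $-K_X$ ample over $Z$, has local klt $N$-complements.
\end{quote}

\begin{thm}\label{bounded}
\begin{enumerate}
\item Let $\varphi$ be a flip of Mori varieties whose flipping contraction has local klt $N$-complements, $N\ge2$. Then $\varphi\times{\rm id}_{\bP^{N-1}}$ is a composition of flops, divisorial contractions and their inverses.
\item By $(*)$, there is a $k$ depending only on $n$ such that $\varphi\times{\rm id}_{\bP^k}$ has such a factorization for every birational map $\varphi$ of $n$-dimensional Mori varieties.
\end{enumerate}
\end{thm}

Only part (2) of Theorem \ref{bounded} uses \cite{OA}. We do not know whether $k=0$ is possible there; see Section 4.

The idea is as follows. Let $X\to Z\leftarrow X^+$ be a flip. The system $|-K_X|$ may be very singular, so we pass to the $\bP^{N-1}$-bundle $P$ attached to $\cO(-K_X)\oplus\cO^{N-1}$. Locally over $Z$, it contains the anticanonical divisors
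$$hy_0^N+y_1^N+\cdots+y_{N-1}^N=0,\qquad h\in H^0(-NK_X).$$
Thus a good member of $|-NK_X|$ yields a good member of $|-K_P|$, which is our substitute for fact (2). We blow up the base locus of a pencil of these divisors on $P$, and also on the corresponding bundle $P^+$ over $X^+$. The two blowups are minimal models over $Z\times\bP^1$, and so they differ by flops. For a divisorial contraction, a small change in the bundle makes the same construction turn the discrepancy into $1$.

For $N=2$ the divisor above is the double cover used by Kawamata to reduce flips to flops \cite{Ka88}. Extracting crepant divisors one at a time and then comparing terminal models is a technique from the Sarkisov program \cite{Co,CK}.

Section 2 treats pencils and projective bundles twisted by Weil divisors. In Section 3 we factor flips and divisorial contractions, and prove Theorems \ref{main}, \ref{steps} and \ref{bounded}. Theorem \ref{example} is proved in Section 4.

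The ground field is $\bC$, and our terminology follows \cite{KM98}. Flips, flops and divisorial contractions are extremal, and their sources and targets are Mori varieties. We write $a(u;V,\Delta)$ for the discrepancy of a divisor $u$ over $V$, and $A=a+1$ for the log discrepancy. The order along $u$ of the pullback of a $\bQ$-Cartier divisor $D$ is $u(D)$. The words terminal and canonical refer to exceptional divisors only. On birational varieties, canonical divisors are defined by the same rational form.

\section{Preliminaries}

\subsection{crepant models}
Two birational pairs are \emph{crepant} to each other if all their discrepancies agree. A \emph{crepant divisor} of $(V,\Delta)$ is an exceptional divisor over $V$ with discrepancy $0$.

\begin{lem}\label{push}
Let $V\dto V'$ be a birational map of normal projective varieties over $Z$ whose inverse contracts no divisor. Let $\Delta$ be a $\bQ$-divisor on $V$, not necessarily effective, with pushforward $\Delta'$. Suppose that $K_V+\Delta$ is linearly (resp.\ $\bQ$-linearly) equivalent to the pullback of a Cartier (resp.\ $\bQ$-Cartier) divisor on $Z$. Then $K_{V'}+\Delta'$ is equivalent to the pullback of the same divisor, and the two pairs are crepant to each other.
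\end{lem}

\begin{proof}
Write $K_V+\Delta$ as that pullback plus $\frac1m\dv(g)$, and push forward. The resulting expressions for the two log canonical divisors have the same pullback to a common resolution.
\end{proof}

Let $W\to V$ be a birational morphism of Mori varieties. A $K_W$-minimal model program over $V$ with ample scaling terminates \cite[Corollary 1.4.2]{BCHM}. Since $V$ is terminal and $\bQ$-factorial, the negativity lemma shows that it ends with $V$. Its last step, if there is one, is divisorial.

\begin{lem}\label{extract}
Let $V$ be a Mori variety and let $(V,\Delta)$ be canonical and klt, with $\Delta\ge0$. There is a chain of divisorial contractions $\Gamma\to\cdots\to V$ whose exceptional divisors are exactly the crepant divisors of $(V,\Delta)$. If $\Delta_\Gamma$ is the proper transform of $\Delta$, then $(\Gamma,\Delta_\Gamma)$ is terminal and crepant to $(V,\Delta)$.
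\end{lem}

\begin{proof}
There are finitely many crepant divisors \cite[Proposition 2.36]{KM98}, and we may assume that there is at least one. By \cite[Corollary 1.4.3]{BCHM}, some $\bQ$-factorial projective $W\to V$ extracts exactly these divisors. The pair $(W,\Delta_W)$ is terminal, so $W$ is a Mori variety. Let $V_1\to V$ be the last step of a minimal model program for $W$ over $V$. The pair $(V_1,\Delta_{V_1})$ is crepant to $(V,\Delta)$ and has one crepant divisor fewer. We conclude by induction.
\end{proof}

\begin{lem}\label{flops}
Let $V\dto V'$ be a map of Mori varieties over $Z$ which is an isomorphism in codimension one. Let $\Delta\ge0$ have transform $\Delta'$. Assume that $(V,\Delta)$ is terminal and klt, and that $K_V+\Delta\sim_{\bQ,Z}0$. Then $V\dto V'$ is a composition of flips, inverse flips and flops. If $\Delta=0$, only flops occur.
\end{lem}

\begin{proof}
By Lemma \ref{push}, $(V',\Delta')$ satisfies the same assumptions. Kawamata's theorem \cite[Theorem 1]{Ka08} says that two such $\bQ$-factorial terminal pairs with relatively nef log canonical divisors are joined by extremal $(K+\Delta)$-flops over $Z$. The intermediate pairs are terminal, so the underlying varieties are Mori varieties. The type of each step is given by the sign of $K$ on its extremal ray.
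\end{proof}

We shall also use the following consequence of Bertini's theorem. Let $(V,cT)$ be terminal, with $T$ prime and $0\le c<1$, and let $M$ be semiample over $Z$. Take a general member of a free system $|mM+M_0|$, where $M_0$ is pulled back from $Z$ and $c+1/m<1$, and let $\Theta$ be $1/m$ times this member. On a log resolution one sees that $(V,cT+\Theta)$ is terminal and klt. We call $\Theta\sim_{\bQ,Z}M$ a \emph{general boundary}.

\subsection{pencils}

\begin{defn}
A \emph{canonical pencil} on a Mori variety $V$ is a pair of distinct effective Weil divisors $H_1\sim H_2$ such that $(V,H_1)$ and $(V,H_2)$ are canonical and $(V,\frac12(H_1+H_2))$ is klt. Its crepant divisors are those of the last pair. Equivalently, they are the divisors which are crepant for both $(V,H_1)$ and $(V,H_2)$.
\end{defn}

\begin{prop}\label{pencil}
Let $H_1,H_2$ be a canonical pencil on $V$, and let $g:\Gamma\to V$ be a chain as in Lemma \ref{extract} extracting its crepant divisors. Then the pencil defines a morphism $s:\Gamma\to\bP^1$, and
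$$K_\Gamma+s^*(0)=g^*(K_V+H_1).$$
If there is exactly one crepant divisor, then $g$ is a narrow contraction.
\end{prop}

\begin{proof}
Write $H_1-H_2=\dv(s)$. We have $K_\Gamma+H_{i,\Gamma}=g^*(K_V+H_i)$ for $i=1,2$. Hence the divisor of $s$ on $\Gamma$ is $H_{1,\Gamma}-H_{2,\Gamma}$.

The two divisors $H_{i,\Gamma}$ are $\bQ$-Cartier, and by the klt condition they have no common component. If they met, their intersection would have a component of codimension two. The terminal variety $\Gamma$ is smooth at the generic point of this component. Blowing it up would give a divisor with discrepancy at most $0$ for $(\Gamma,\frac12(H_{1,\Gamma}+H_{2,\Gamma}))$, but that pair is terminal. So they are disjoint, $s$ is a morphism, and $H_{1,\Gamma}=s^*(0)$.

If $G$ is the only crepant divisor, then $s^*(0)=g^*H_1-a(G;V)G$ is $g$-ample. Thus $s$ is finite on every fiber of $g$.
\end{proof}

For a linear system $\cH$ of Weil divisors, put $u(\cH)=\min_{H\in\cH}u(H)$.

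\begin{lem}\label{bertini}
Let $\cH$ be a linear system of positive dimension without fixed part on a Mori variety $V$. Suppose that $a(u;V)\ge u(\cH)$ for every exceptional divisor $u$.
\begin{enumerate}
\item Two general members $H_1,H_2$ form a canonical pencil.
\item If $\cH$ is free and its image has dimension at least $3$, this pencil has exactly one crepant divisor. Its center is $H_1\cap H_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\nu:\tilde V\to V$ be a log resolution of $\cH$. The proper transforms $\tilde H_1,\tilde H_2$ are smooth and transversal. By assumption,
$$K_{\tilde V}+\tilde H_i=\nu^*(K_V+H_i)+R$$
with $R\ge0$ exceptional. This gives (1).

In case (2), $R$ contains every $\nu$-exceptional divisor. A crepant divisor $u$ is therefore exceptional over $\tilde V$, and
$$A(u;\tilde V)=1+u(\tilde H_1)=1+u(\tilde H_2).$$
In particular its center lies in $\tilde H_1\cap\tilde H_2$. If this center has codimension $d$, then
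$$A(u;\tilde V)\ge u(\tilde H_1)+u(\tilde H_2)+d-2.$$
It follows that $d=2$ and $A(u;\tilde V)=2$. So $u$ is obtained by blowing up a component of $\tilde H_1\cap\tilde H_2$. This intersection is irreducible by Bertini's theorem. It is not contained in $R$, so its blowup does give a crepant divisor.
\end{proof}

\subsection{twisted bundles}
Let $X$ be a Mori variety and let $D_0,\dots,D_k$ be Weil divisors, with $k\ge1$. Define the \emph{twisted bundle}
$$\pi:P=\bP_X(D_0,\dots,D_k):=\Proj_X\bigoplus_{m\in\bZ_{\ge0}^{k+1}}\cO_X\Big(\sum m_iD_i\Big)\,y_0^{m_0}\cdots y_k^{m_k}\longrightarrow X,$$
where each $y_i$ has degree one. Its function field is $\bC(X)(t_1,\dots,t_k)$, with $t_i=y_i/y_0$. Birational maps between twisted bundles, $X\times\bP^k$ and $X\times(\bP^1)^k$ are always the ones that preserve $\bC(X)$ and the $t_i$.

Take an affine open $U\subset X$ on which $r_iD_i=\dv(g_i)$ for some $r_i>0$. Let $U'$ be its normalization in the field generated by the roots $\gamma_i=g_i^{1/r_i}$, and let $G$ be the Galois group. Over $U$, the algebra above is the ring of $G$-invariants of $\cO(U')[z_0,\dots,z_k]$, where $z_i=y_i/\gamma_i$. Hence
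\begin{equation}\label{local}
\pi^{-1}(U)=(U'\times\bP^k)/G.
\end{equation}
Thus $P$ is normal and projective, and every fiber of $\pi$ has dimension $k$. Over $X_{\rm reg}$ it is an ordinary projective bundle, and the rest of $P$ has codimension at least two.

Let $T_i$ be the divisor $z_i=0$, and put $T=\sum T_i$. The $T_i$ are $\bQ$-Cartier and have no common point. Together with pullbacks from $X$ they generate the class group, so $P$ is $\bQ$-factorial. Let $K_X=\dv(\omega)$ and $\Omega=\omega\wedge\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_k}{t_k}$. Computing over $X_{\rm reg}$ gives
\begin{equation}\label{classes}
\dv(t_i)=T_i-T_0+\pi^*(D_i-D_0),\qquad K_P:=\dv(\Omega)=\pi^*K_X-T.
\end{equation}
We write $\xi$ for the common class of the divisors $T_i+\pi^*D_i$. It is $\pi$-ample.

The restriction to $\bC(X)$ of a divisorial valuation $u$ of $\bC(P)$ is either trivial or equal to $m\cdot\ord_F$, for some divisor $F$ over $X$ and some integer $m\ge1$.

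\begin{lem}\label{disc}
If $u$ restricts to $m\cdot\ord_F$, then $A(u;P,T)\ge m\,A(F;X)$. Consequently $P$ is a Mori variety, and $(P,cT_0)$ is terminal for $0\le c<1$.
\end{lem}

\begin{proof}
Let $\tilde X$ be a resolution of $X$ on which $F$ is a smooth divisor. Let $\tilde T$ be the sum of the coordinate hyperplanes in $\tilde P=\tilde X\times\bP^k$. Applying \eqref{classes} to both $P$ and $\tilde P$, we get
$$A(u;P,T)=1+\ord_u\Omega-u(K_X)=A(u;\tilde P,\tilde T)+m\,a(F;X).$$
The pair $(\tilde P,\tilde T+F\times\bP^k)$ is log canonical, so $A(u;\tilde P,\tilde T)\ge m$. This proves the inequality.

Now let $u$ be exceptional over $P$. If $F$ is defined and exceptional over $X$, then $A(u;P,cT_0)\ge A(u;P,T)>1$. Otherwise the center of $u$ meets $\pi^{-1}(X_{\rm reg})$. There $P$ and $T_0$ are smooth, so again $A(u;P,cT_0)>1$.
\end{proof}

\begin{prop}\label{untwist}
The map $\bP_X(D_0,\dots,D_k)\dto X\times(\bP^1)^k$ is a composition of narrow contractions and their inverses.
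\end{prop}

\begin{proof}
Suppose first that $k=1$. Since $\bP_X(D_0,D_1)=\bP_X(D_0-D_1,0)$, it suffices to connect $P=\bP_X(D_0,0)$ with $P'=\bP_X(D_0+D,0)$ for a prime divisor $D$. Let $Q$ be the normalized graph of $P\dto P'$, with projections $q$ and $q'$.

Choose the local cover $U'$ so that $D$ also pulls back to a principal divisor $\dv(g)$. Over $U'$ the graph is contained in
$$\{z_0z_1'=g\,z_0'z_1\}\subset U'\times\bP^1\times\bP^1.$$
So all fibers of $Q\to X$ have dimension one. In particular, every prime divisor of $Q$ meets the preimage $Q^\circ$ of $X_{\rm reg}\setminus\Sing D$. Over that open set we have the usual elementary transformation: $q$ blows up $T_0\cap\pi^{-1}(D)$, and $q'$ blows up $T_1'\cap\pi'^{-1}(D)$. Thus each of $q,q'$ has exactly one exceptional divisor.

The exceptional divisor of $q$ equals $q^*T_0-q'^*T_0'$, which is $\bQ$-Cartier. Hence $Q$ is $\bQ$-factorial. Moreover $K_Q+T_Q=q^*(K_P+T)$, so $A(u;Q)\ge A(u;P,T)$ for all $u$. By Lemma \ref{disc}, this exceeds $1$ whenever $u$ restricts to a multiple of an exceptional divisor over $X$. The center of any other $u$ meets the smooth variety $Q^\circ$. Therefore $Q$ is terminal, and $q,q'$ are narrow contractions.

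Suppose next that $k\ge2$. Put $P_1=\bP_X(D_0,D_1)$, with projection $\pi_1$, and let $\xi_1$ be the divisor $T_0+\pi_1^*D_0$ on $P_1$. Let $Q$ be the normalized graph of the linear projection $P\dto P_1$. In the notation of \eqref{local}, it is the quotient by $G$ of the blowup of $U'\times\bP^k$ along $z_0=z_1=0$. So $Q\to P$ has one exceptional divisor and fibers of dimension at most one. Also, all fibers of $Q\to P_1$ have dimension $k-1$, and the pullback of $\xi$ is ample over $P_1$.

Over $\pi_1^{-1}(X_{\rm reg})$, the polarized variety $Q$ is the bundle
$$\bP_{P_1}(\xi_1,\pi_1^*D_2,\dots,\pi_1^*D_k),$$
with coordinates $t_2,\dots,t_k$. The complement of this open set has codimension at least two in both varieties. They therefore have the same relative section ring, and so they coincide. By Lemma \ref{disc}, $P_1$ and $Q$ are Mori varieties, and $Q\to P$ is a narrow contraction. Induction on $k$ connects $Q$ with $P_1\times(\bP^1)^{k-1}$. The case $k=1$, multiplied by $(\bP^1)^{k-1}$, finishes the proof.
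\end{proof}

In the last sentence we used a fact that will recur. Multiplication by $\bP^1$ preserves Mori varieties, flops and divisorial contractions. It also preserves the discrepancy of a contraction, the dimensions of its fibers, and the index along its center.

\subsection{a free pencil on a twisted bundle}\label{free}
Let $f:Y\to Z$ be a birational morphism from a Mori variety of dimension at least two to a normal projective variety. Let $L$ be an $f$-semiample Weil divisor. Choose $N\ge2$ and a very ample divisor $M$ on $Z$ such that $NL+f^*M$ is Cartier and free. From now on we omit pullback symbols from $M$.

On $P=\bP_Y(L,0,\dots,0)$, the system $\cH=|N\xi+M|$ contains
\begin{equation}\label{members}
NT_i+|M|\quad(i\ge1),\qquad NT_0+\pi^*|NL+M|.
\end{equation}
These divisors have no common point, so $\cH$ is free. In particular $\xi$ is semiample over $Z$. The ratios of the corresponding sections generate a field containing $\bC(Z)$ and every $t_i^N$. Hence $\cH$ defines a generically finite morphism.

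Now take the fiber dimension to be $k=N-1$. By \eqref{classes} we have $K_P\sim\pi^*(K_Y+L)-N\xi$. By Lemma \ref{bertini}, two general members of $\cH$ form a canonical pencil with
\begin{equation}\label{adj}
K_P+H_i\sim\pi^*(K_Y+L)+M.
\end{equation}
This pencil has a single crepant divisor, whose center is $H_1\cap H_2$.

\section{case studies}
We treat in turn flips, divisorial contractions with discrepancy $a\ge1$, and divisorial contractions with $a<1$. The cases differ in the choice of $L$.

For birational Mori varieties $V$ and $V'$, write $V\approx V'$ if, for some $l$, the map $V\times(\bP^1)^l\dto V'\times(\bP^1)^l$ is a composition of flops, narrow contractions and inverses of narrow contractions. The same then holds for every larger $l$, so $\approx$ is an equivalence relation. By Proposition \ref{untwist} with all $D_i=0$, we may replace $(\bP^1)^l$ by $\bP^l$ in this definition.

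\subsection{flips}\label{flipcase}
Let $X\to Z\leftarrow X^+$ be a flip.

\medskip
\noindent{\bf Step 1.} Apply Subsection \ref{free} to $X\to Z$ with $L=-K_X$ and $k=N-1$. Put
$$P=\bP_X(-K_X,0,\dots,0),\qquad P^+=\bP_{X^+}(-K_{X^+},0,\dots,0).$$
We obtain a canonical pencil $H_1,H_2$ on $P$ with one crepant divisor $G$. By \eqref{adj}, $K_P+H_i\sim M$.

\medskip
\noindent{\bf Step 2.} The two bundles agree over the common open subset of $X$ and $X^+$, and both are equidimensional. So $P\dto P^+$ is an isomorphism in codimension one. By Lemma \ref{push}, $(P^+,H_i^+)$ is crepant to $(P,H_i)$. It follows that $H_1^+,H_2^+$ is a canonical pencil whose only crepant divisor is $G$.

\medskip
\noindent{\bf Step 3.} Proposition \ref{pencil} gives narrow contractions $\Gamma\to P$ and $\Gamma^+\to P^+$, both with exceptional divisor $G$. Hence $\Gamma\dto\Gamma^+$ is an isomorphism in codimension one. Both varieties map to $Z\times\bP^1$, and on each of them $K\sim M-s^*(0)$. By Lemma \ref{flops} over $Z\times\bP^1$, they are connected by flops. We have constructed the diagram
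$$\begin{array}{rcl}
\Gamma&\overset{\text{flops}}{\dto}&\Gamma^+\\
{\scriptstyle\text{narrow}}\big\downarrow&&\big\downarrow{\scriptstyle\text{narrow}}\\
P&\dto&P^+.
\end{array}$$

Together with Proposition \ref{untwist}, this shows that $X\approx X^+$, which is Theorem \ref{steps}(1).

\subsection{divisorial contractions with discrepancy $a\ge1$}\label{large}
Let $f:Y\to X$ be a divisorial contraction with $K_Y=f^*K_X+aE$ and $a\ge1$. Since $-E$ is $f$-ample, the Weil divisor
$$L=E-K_Y=-f^*K_X-(a-1)E$$
is $f$-semiample.

\medskip
\noindent{\bf Step 1.} Apply Subsection \ref{free} to $f$ and $L$, with $k=N-1$. Put
$$P=\bP_Y(L,0,\dots,0),\qquad P'=\bP_X(-K_X,0,\dots,0).$$
These bundles agree over $X\setminus f(E)$. The map $P\dto P'$ contracts only the prime divisor $\cE=\pi^*E$, and its inverse contracts no divisor. We have a canonical pencil $H_1,H_2$ on $P$ with one crepant divisor $G$. As the pencil is general, the center of $G$ is not contained in $\cE$.

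\medskip
\noindent{\bf Step 2.} Formula \eqref{adj} now reads $K_P+H_i-\cE\sim M$. By Lemma \ref{push}, $(P',H_i')$ is crepant to $(P,H_i-\cE)$. Thus $a(\cE;P',H_i')=1$, and
$$a(u;P',H_i')=a(u;P,H_i)+u(\cE)$$
for every $u$. So $H_1',H_2'$ is a canonical pencil whose only crepant divisor is $G$.

Proposition \ref{pencil} gives narrow contractions $\Gamma\to P$ and $\Gamma'\to P'$, with both $\Gamma$ and $\Gamma'$ mapping to $X\times\bP^1$. The pullback of $\cE$ to $\Gamma$ is prime, and we keep the name $\cE$ for it. Then
$$K_\Gamma-\cE\sim M-s^*(0),\qquad K_{\Gamma'}\sim M-s^*(0).$$
In particular $\Gamma'$ is Gorenstein. Lemma \ref{push}, with $\Delta=-\cE$, gives $a(\cE;\Gamma')=1$.

\medskip
\noindent{\bf Step 3.} We show that $\cE$ can be extracted from $\Gamma'$ by a divisorial contraction. On $\Gamma$, the divisor $-\cE$ is the pullback of $-E$, so it is semiample over $X$. Choose a general boundary $\Theta\sim_{\bQ,X}-\cE$. The pair $(\Gamma,\Theta)$ is terminal and klt, and $K_\Gamma+\Theta$ is $\bQ$-linearly trivial over $X\times\bP^1$.

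By Lemma \ref{push}, the pair $(\Gamma',\Theta')$ is canonical and klt, with $\cE$ as its only crepant divisor. Lemma \ref{extract} gives a divisorial contraction $\Gamma''\to\Gamma'$ with exceptional divisor $\cE$. Its discrepancy is $1$ by Step 2. The map $\Gamma\dto\Gamma''$ is an isomorphism in codimension one, and Lemma \ref{flops} factors it into flips, inverse flips and flops. The outcome is the diagram
$$\begin{array}{rcl}
\Gamma&\dto&\Gamma''\\
{\scriptstyle\text{narrow}}\big\downarrow&&\big\downarrow{\scriptstyle\text{discrepancy }1}\\
P&&\Gamma'\\
&&\big\downarrow{\scriptstyle\text{narrow}}\\
&&P'.
\end{array}$$
By Subsection \ref{flipcase} we have $P\approx\Gamma''$, and clearly $\Gamma'\approx P'$.

\subsection{divisorial contractions with discrepancy $a<1$}\label{small}
Let $f:Y\to X$ be as before, but with $a<1$. Here no pencil is needed. Put
$$L=K_Y-E=f^*K_X-(1-a)E,\qquad P=\bP_Y(L,0),\qquad P'=\bP_X(K_X,0).$$
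The divisor $L$ is $f$-ample. Again $P\dto P'$ contracts only $\cE=\pi^*E$, and its inverse contracts no divisor.

\medskip
\noindent{\bf Step 1.} We locate the center of $\cE$ on $P'$. Computing $\ord_\cE(t_1)$ from \eqref{classes} on both bundles gives
$$\ord_\cE(T_1')-\ord_\cE(T_0')=\ord_E(f^*K_X-L)=1-a>0.$$
So the center lies in $T_1'$, which is disjoint from $T_0'$. Also by \eqref{classes},
$$K_P=\cE-2T_0-\dv(t_1),\qquad K_{P'}=-2T_0'-\dv(t_1).$$
Therefore $P'$ is Gorenstein along the center, and $a(\cE;P')=1$.

\medskip
\noindent{\bf Step 2.} Choose a rational number $0<c<1$ with $(2-c)(1-a)<1$. Since $T_0\sim\xi-\pi^*L$, we have
$$-(K_P+cT_0)\sim_{\bQ,X}(2-c)\,\xi+\big(1-(2-c)(1-a)\big)\pi^*(-E).$$
Both terms are semiample over $X$, the first by Subsection \ref{free}. The pair $(P,cT_0)$ is terminal by Lemma \ref{disc}. Adding a general boundary $\Theta$, we obtain a terminal klt pair $(P,cT_0+\Theta)$ whose log canonical divisor is $\bQ$-linearly trivial over $X$.

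Its pushforward to $P'$ is canonical and klt, with $\cE$ as its only crepant divisor. Lemmas \ref{extract} and \ref{flops} give
$$P\dto P''\xrightarrow{\ \text{discrepancy }1\ }P',$$
where the first map is a composition of flips, inverse flips and flops. By Subsection \ref{flipcase}, $P\approx P''$.

\begin{proof}[Proof of Theorems \ref{steps} and \ref{main}]
Theorem \ref{steps}(1) was proved in Subsection \ref{flipcase}. For (2), Subsections \ref{large} and \ref{small} provide twisted bundles $P\to Y$ and $P'\to X$, and a contraction $V''\to V'$ of the required kind, such that $P\approx V''$ and $V'\approx P'$. Multiply by a sufficiently large power of $\bP^1$, and apply Proposition \ref{untwist} at both ends.

For Theorem \ref{main}, let $W$ be a smooth projective variety resolving $\varphi$. Running minimal model programs for $W$ over $X$ and over $X'$ expresses $\varphi$ as a finite composition of flips, divisorial contractions and their inverses. Apply Theorem \ref{steps} to each of them with a common $k$.
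\end{proof}

\subsection{flips with a klt complement}
In Subsection \ref{flipcase}, $N$ was divisible by the index of $X$. We now give up the freeness of $\cH$ in order to keep $N$ small.

\begin{prop}\label{elephant}
Let $f:X\to Z$ be a flipping contraction with local klt $N$-complements, $N\ge2$. Let $P=\bP_X(-K_X,0,\dots,0)$ have fiber dimension $N-1$. If $M$ is sufficiently ample on $Z$, then two general members of $\cH=|-K_P+M|$ form a canonical pencil.
\end{prop}

\begin{proof}
Take $M$ very ample and such that $f_*\cO_X(-NK_X)\otimes\cO_Z(M)$ is globally generated. Since $-K_P\sim N\xi$, the system $\cH$ contains the divisors \eqref{members} with $L=-K_X$. For any divisor $u$ over $P$, exceptional or not, put
$$b(u)=A(u;P)-u(\cH).$$
This is an integer, because $K_P+H\sim M$ is Cartier for every $H\in\cH$. We claim that $b(u)>0$. It then follows that $b(u)\ge1$ for all $u$, which is the hypothesis of Lemma \ref{bertini}.

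We may assume that $u(\cH)>0$. Put $\mu=\min_{i\ge1}u(T_i)$. The first family in \eqref{members} gives $u(\cH)\le N\mu$. Hence $\mu>0$, and so $u(T_0)=0$.

Choose a closed point $z$ in the center of $u$ on $Z$, and a klt $N$-complement $B$ over a neighborhood of $z$. The divisor $NB$ is defined by a local section of $f_*\cO_X(-NK_X)$. By global generation, some $D\in|-NK_X+M|$ satisfies $u(D)\le Nu(B)$. Using the member $NT_0+\pi^*D$ of $\cH$, we find
$$0<u(\cH)\le\min\{N\mu,\,Nu(B)\}\le(N-1)\mu+u(B).$$
In particular $u(B)>0$, so $u$ restricts to $m\cdot\ord_F$ for some divisor $F$ over $X$. By Lemma \ref{disc},
$$A(u;P)=A(u;P,T)+u(T)\ge m\,A(F;X)+(N-1)\mu.$$
Therefore $b(u)\ge m\,A(F;X)-u(B)=m\,A(F;X,B)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Repeat Steps 2 and 3 of Subsection \ref{flipcase} with the pencil of Proposition \ref{elephant}. The pencils on $P$ and $P^+$ have the same crepant divisors, though there may now be several. Thus $\Gamma\to P$ and $\Gamma^+\to P^+$ are chains of divisorial contractions, and $\Gamma\dto\Gamma^+$ is a composition of flops over $Z\times\bP^1$. Proposition \ref{untwist} connects $P$ with $X\times\bP^{N-1}$, and $P^+$ with $X^+\times\bP^{N-1}$. This proves (1).

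For (2), take $N\ge2$ as in $(*)$ and put $k=N-1$. Write $\varphi$ as a composition of flips, divisorial contractions and their inverses, and apply (1) to each flip.
\end{proof}

\section{further remarks}
It remains to show that Theorem \ref{main} fails without stabilization. The estimate at the end of the proof is modeled on Kawamata's argument for threefold quotient singularities \cite{Ka96}.

\begin{proof}[Proof of Theorem \ref{example}]
Consider the isolated quotient singularity $\frac1{11}(2,3,3,5)$, which has index $11$. For $j=1,\dots,10$, the sums of the residues of $2j,3j,3j,5j$ modulo $11$ are
$$13,\ 26,\ 28,\ 19,\ 21,\ 23,\ 25,\ 16,\ 18,\ 31.$$
So the singularity is terminal, and every divisor centered at it has discrepancy at least $2/11$. Equality holds for the monomial valuation $w$ with weights $\frac1{11}(2,3,3,5)$.

Let $C\to C_0$ be a cyclic cover of degree $11$ of an elliptic curve, ramified at a point $p\in C$. Let $\sigma$ generate its Galois group. The quotient of $C^4$ by $(\sigma^2,\sigma^3,\sigma^3,\sigma^5)$ is finite over $C_0^4$ and has isolated singularities. The image $x$ of $(p,p,p,p)$ has the type above. Resolve all the other singular points, and let $X$ be the product of the result with $C_0^{n-4}$. This is a Mori variety. Let $\eta$ be the generic point of its singular locus $\{x\}\times C_0^{n-4}$. The natural morphism $\alpha:X\to C_0^n$ is quasi-finite at $\eta$.

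Let $V$ be a Mori variety such that $X\dto V$ is an isomorphism near $\eta$. It suffices to prove that each operation in the theorem, applied to $V$, is again an isomorphism near $\eta$.

\medskip
\noindent{\bf Case 1.} Let $V\to Z$ be a divisorial contraction, or the small contraction of a flip, inverse flip or flop. Both $V$ and $Z$ have rational singularities. Since $C_0^n$ is an abelian variety, $\alpha$ is a morphism on both. Hence $V\to Z$ is quasi-finite at $\eta$, and so it is an isomorphism near $\eta$. In the small case, $Z$ is then $\bQ$-factorial near $\eta$, so the other small contraction is an isomorphism there too.

\medskip
\noindent{\bf Case 2.} Let $V'\to V$ be an extraction with minimal discrepancy $a$, exceptional divisor $F$ and center $S$. Suppose that $\eta\in S$. If $\eta$ were the generic point of $S$, we would have $a=1/11<2/11$, which is impossible. So $S$ is strictly larger, and $V$ is smooth at the generic point of $S$. Regard $w$ as a valuation centered at $\eta$. It is exceptional over $V'$.

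Choose $m>0$ such that $\cO(-mF)$ is invertible and relatively generated. There is then a function $h\in\cO_{V,\eta}$ with $\ord_Fh\ge m$ and $w(h)=m\,w(F)$. Let $d$ be the multiplicity of $h$ along $S$. On a smooth variety, a boundary of multiplicity at most one is canonical. Applying this to $\frac1d\dv(h)$ at the generic point of $S$ gives $a\ge m/d$.

By semicontinuity, the pullback of $h$ to the smooth cover has multiplicity at least $d$ at the point over $\eta$. All weights of $w$ are at least $2/11$, so $w(h)\ge2d/11$. It follows that
$$a(w;V')=\frac2{11}-a\,w(F)\le\frac2{11}-\frac md\cdot\frac{2d}{11m}=0.$$
This contradicts the terminality of $V'$. Hence $\eta\notin S$, and $V'\to V$ is an isomorphism near $\eta$.
\end{proof}

Theorem \ref{example} concerns minimal discrepancy in the sense of \cite{C14}, namely discrepancy $1/r$. It says nothing about factorizations that allow arbitrary divisorial contractions, and we leave the following question open.

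\begin{Prbm}
Is every flip of Mori varieties of dimension at least four a composition of flops, divisorial contractions and their inverses, without stabilization?
\end{Prbm}

The integer $k$ in Theorem \ref{main} depends on $\varphi$, because our proof needs a free system on each twisted bundle. In view of Theorem \ref{bounded}, it is natural to ask for more.

\begin{Prbm}
Can $k$ in Theorem \ref{main} be bounded in terms of $\dim X$ alone?
\end{Prbm}

\begin{thebibliography}{AKMW}

\bibitem[AKMW]{AKMW} D. Abramovich, K. Karu, K. Matsuki, J. W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. 15 (2002), 531--572.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. D. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[HKC]{HKC} H.-K. Chen, \emph{On the factorization of three-dimensional terminal flops}, arXiv:2004.12711.

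\bibitem[C14]{C14} J. A. Chen, \emph{Factoring threefold divisorial contractions to points}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 13 (2014), 435--463; arXiv:1106.1705.

\bibitem[C15]{C15} J. A. Chen, \emph{Birational maps of 3-folds}, Taiwanese J. Math. 19 (2015); arXiv:1304.5949.

\bibitem[CH]{CH} J. A. Chen, C. D. Hacon, \emph{Factoring 3-fold flips and divisorial contractions to curves}, J. Reine Angew. Math. 657 (2011), 173--197.

\bibitem[Co]{Co} A. Corti, \emph{Factoring birational maps of threefolds after Sarkisov}, J. Algebraic Geom. 4 (1995), 223--254.

\bibitem[CK]{CK} A. Corti, A.-S. Kaloghiros, \emph{The Sarkisov program for Mori fibred Calabi--Yau pairs}, Algebr. Geom. 3 (2016), 370--384.

\bibitem[Ha]{Ha} T. Hayakawa, \emph{Blowing ups of 3-dimensional terminal singularities, II}, Publ. Res. Inst. Math. Sci. 36 (2000), 423--456.

\bibitem[Ka88]{Ka88} Y. Kawamata, \emph{Crepant blowing-up of 3-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. 127 (1988), 93--163.

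\bibitem[Ka96]{Ka96} Y. Kawamata, \emph{Divisorial contractions to 3-dimensional terminal quotient singularities}, Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 241--246.

\bibitem[Ka08]{Ka08} Y. Kawamata, \emph{Flops connect minimal models}, Publ. Res. Inst. Math. Sci. 44 (2008), 419--423.

\bibitem[KM92]{KM92} J. Koll\'ar, S. Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. 5 (1992), 533--703.

\bibitem[KM98]{KM98} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Mo88]{Mo88} S. Mori, \emph{Flip theorem and the existence of minimal models for 3-folds}, J. Amer. Math. Soc. 1 (1988), 117--253.

\bibitem[OA]{OA} OpenAI, \emph{Bounded klt complements for Fano contractions}, preprint, September 25, 2026, github.com/openai/math.

\end{thebibliography}

\end{document}
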